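# A short proof of the optimal consistency–error trade-off for ski rental and power management

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniadis, Coester, Eliáš, Polak and Simon determined the pairs $(\rho,\mu)$ for which randomized ski rental with a predicted season length can be solved at expected cost at most $\rho\,\mathrm{OPT}+\mu\eta$, where $\eta$ is the prediction error. We derive their theorem from one inequality about a nonnegative random variable. The inequality has two short cases, and two distributions show that it is sharp. We also give short proofs of the consequences for dynamic power management, and remove the monotonicity hypothesis from the reduction to ski rental.

## 1. Results and prior work

In *ski rental*, renting costs $a>0$ per unit of time and buying costs $b>0$. The season has an unknown length $x\ge0$, and the algorithm receives a prediction $\tau\ge0$. The offline optimum is $\mathrm{OPT}=\min(ax,b)$, and the error is $\eta=a|x-\tau|$.

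In *dynamic power management* (DPM), there are states $0,\dots,k$ with running rates $\alpha_0>\dots>\alpha_k\ge0$ and wake-up costs $0=\beta_0<\dots<\beta_k$. The input is a sequence of idle periods of unknown lengths $x_i$, each preceded by a prediction $\tau_i$. In each period the algorithm starts in state $0$ and may move to states of higher index. It pays the running rate of its current state, plus the wake-up cost of its last state. The error is $\eta=\alpha_0\sum_i|x_i-\tau_i|$.

In either problem, a randomized algorithm is *$(\rho,\mu)$-competitive* if its expected cost on every fixed input is at most $\rho\,\mathrm{OPT}+\mu\eta$. Throughout, $1\le\rho\le e/(e-1)$ and $\mu\ge0$. Let $T\in[0,1]$ solve $T^2e^{-T}=1-1/\rho$, and put
$$
\mu^*(\rho)=\max\left\{\frac{1-\rho(1-1/e)}{\ln2},\ \rho(1-T)e^{-T}\right\}.
$$

**Theorem 1.** Ski rental has a $(\rho,\mu)$-competitive algorithm if and only if $\mu\ge\mu^*(\rho)$.

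**Theorem 2.** Every $(\rho,\mu)$-competitive ski rental algorithm yields a $(\rho,\mu)$-competitive DPM algorithm.

**Theorem 3.** For every $\varepsilon\in(0,1]$, there is a DPM algorithm with expected cost at most
$$
(1+\varepsilon)\min_\rho\{\rho\,\mathrm{OPT}+\mu^*(\rho)\eta\}+\frac{4\beta_k}{\varepsilon}\ln\frac4\varepsilon .
$$

### Previous proofs

The case without predictions, with ratio $e/(e-1)$, is due to Karlin et al. [2] for ski rental and to Lotker et al. [3] for DPM.

Theorem 1 is the main result of Antoniadis et al. [1, Theorems 1 and 2], and theirs is the only earlier proof I know. It constructs buying distributions in three regimes of $\tau$. The regime $\tau>1$ alone takes seven lemmas and requires maximizing an implicitly defined function. The lower bound then compares an arbitrary algorithm with the constructed one, regime by regime.

Theorem 2 is proved in [1, Lemma 3] for algorithms that are monotone in the prediction, and that property has to be verified separately. Theorem 3 is [1, Theorem 5], here with explicit constants. Its original proof passes through metrical task systems and a theorem of Blum and Burch [4].

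### What is new

The main contribution is the proof of Theorem 1 in Section 2, whose core is Proposition 4. It needs no formula for the buying distribution, and its two directions are independent. Section 3 removes monotonicity from the reduction and proves Theorem 3 by a direct potential argument.

The proof of Theorem 1 establishes existence, whereas [1] gives formulas for the distributions. Section 4, which is not needed for the three theorems, gives a recursion for the algorithm and recovers the exact trade-off for each individual prediction.

Using minimax for upper bounds is an established method. Kesselheim et al. [5] develop it systematically and apply it to ski rental without predictions. We use no result of [1], and rely on two textbook facts.

* **Von Neumann's minimax theorem.** In a finite zero-sum game, suppose every mixed strategy of the maximizer has a reply with expected payoff at most $0$. Then one mixed strategy of the minimizer has expected payoff at most $0$ against every strategy.
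* **Weak compactness.** The probability measures on a compact metric space form a weakly compact set. On this set, $P\mapsto\int f\,dP$ is lower semicontinuous whenever $f$ is bounded and lower semicontinuous.

## 2. Proof of Theorem 1

### 2.1 Restating the theorem

Measure time in units of $b/a$ and cost in units of $b$, so that $a=b=1$. Write $y^+=\max(y,0)$. Buying at time $t\in[0,\infty]$, where $\infty$ means never, costs
$$
c(t,x)=\min(t,x)+\mathbf 1[t<x].
$$
For each $\tau$, we want a distribution $P$ on $[0,\infty]$ such that
$$
C(x):=\int c(t,x)\,dP(t)\ \le\ g(x):=\rho\min(x,1)+\mu|x-\tau|\qquad\text{for all }x\ge0. \tag{1}
$$
Charging also for a purchase at $t=x$ replaces $C(x)$ by its right limit, which is at least $C(x)$. This limit equals $F(x)+\int_0^x(1-F)$, where $F$ is the distribution function of $P$. Since $g$ is continuous, (1) is the same requirement under either convention.

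The condition $\mu\ge\mu^*(\rho)$ is equivalent to the following two inequalities:
$$
\rho/e\le\rho-1+\mu\ln2, \tag{A}
$$
$$
\rho se^{-s}\le\rho-1+\mu s\qquad\text{for all }s\in[0,1]. \tag{B}
$$
Indeed, (A) says that $\mu$ is at least the first term of $\mu^*(\rho)$. The function $\rho se^{-s}$ is concave on $[0,1]$. Its tangent at $T$ has intercept $\rho T^2e^{-T}=\rho-1$ and slope $\rho(1-T)e^{-T}$. So (B) says that $\mu$ is at least the second term.

### 2.2 The inequality

**Proposition 4.** Assume (A) and (B). Let $X\ge0$ be a random variable with finitely many values, and let $v=\inf_{t\in[0,\infty]}\mathbb E\,c(t,X)$. Then for every $\tau\ge0$,
$$
v\le\rho\,\mathbb E\min(X,1)+\mu\,\mathbb E|X-\tau|.
$$

*Proof.* Put $W(t)=v-\mathbb E\min(X,t)$. This function is continuous, convex and piecewise linear, with right derivative $W'(t)=-\Pr(X>t)$. The inequality $v\le\mathbb E\,c(t,X)$ says that $W(t)+W'(t)\le0$. Hence
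$$
e^tW(t)\ \text{ is nonincreasing, and equals } v \text{ at } t=0. \tag{2}
$$
Never buying gives $v\le\mathbb EX$, and buying at once gives $v\le1$. These imply, respectively,
$$
\mathbb E(X-t)^+\ge W(t),\qquad \mathbb E(t-X)^+=W(t)+t-v\ge W(t)-v(1-t). \tag{3}
$$
With $w=W(1)$ and $D=\mathbb E|X-\tau|$, the claim reads
$$
\rho w\le(\rho-1)v+\mu D. \tag{4}
$$
We may assume $w>0$. Then $v>0$, and $q:=\Pr(X>1)=-W'(1)\ge w$.

**Case 1: $q\ge1/2$.** Put $s=w/q\in(0,1]$. Convexity gives $W(s)\ge w+q(1-s)=q$. By (2),
$$
q\le ve^{-s},\qquad\text{so}\qquad w\le vse^{-s}. \tag{5}
$$
Let $Y=-1$ if $X\le1$, and $Y=(1-q)/q$ otherwise. Then $|Y|\le1$ and $\mathbb EY=0$. Using (3) at $t=1$,
$$
D\ge\mathbb E[Y(X-\tau)]=\mathbb E[Y(X-1)]
=\mathbb E(1-X)^++\frac{1-q}{q}\,\mathbb E(X-1)^+\ge\frac wq=s.
$$
Now (5), (B) and $v\le1$ give $\rho w\le v(\rho-1+\mu s)\le(\rho-1)v+\mu D$.

**Case 2: $q<1/2$.** Here $X$ has a median in $[0,1]$. A median minimizes $\mathbb E|X-\tau|$ over $\tau$, so we may assume $\tau\le1$.

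Put $s=1-\tau$ and $z=W(\tau)/v$. By (2) and (3),
$$
w\le vze^{-s},\qquad 0<z\le e^{-\tau},\qquad D\ge v\bigl(z+(z-s)^+\bigr).
$$
It therefore suffices to show that
$$
\rho ze^{-s}\le\rho-1+\mu\bigl(z+(z-s)^+\bigr)\qquad\text{for all }z\in[0,e^{-\tau}].
$$
Both sides are affine in $z$ on $[0,s]$ and on $[s,e^{-\tau}]$, so we check three points. At $z=0$ the inequality is $\rho\ge1$. At $z=s$ it is (B). At $z=e^{-\tau}$ it is
$$
\rho/e\le\rho-1+\mu(2e^{-\tau}+\tau-1), \tag{6}
$$
which follows from (A) because $2e^{-\tau}=e^{\ln2-\tau}\ge1+\ln2-\tau$. ∎

### 2.3 Sufficiency

Assume (A) and (B), and fix $\tau$. For a finite nonempty set $H\subset[0,\infty)$, consider the following game. The maximizer picks $x\in H$, the minimizer picks $t\in H\cup\{0\}$, and the payoff is $c(t,x)-g(x)$.

Rounding any $t\in[0,\infty]$ down to $H\cup\{0\}$ does not increase $c(t,x)$ for $x\in H$. So, by Proposition 4, every mixed strategy of the maximizer has a reply with expected payoff at most $0$. By the minimax theorem, some $P$ satisfies $C(x)\le g(x)$ for all $x\in H$.

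Each $c(\cdot,x)$ is bounded and lower semicontinuous on the compact space $[0,\infty]$. Thus the sets $\{P:C(x)\le g(x)\}$ are weakly closed. Any finitely many of them intersect, so by compactness they all do. This proves (1).

### 2.4 Necessity

If a random season length $X$ satisfies $\mathbb E\,c(t,X)\ge1$ for all $t$, then (1) forces $\mathbb E\,g(X)\ge1$. Let $U$ be exponential with mean $1$. Then $\mathbb E\,c(t,U)=(1-e^{-t})+e^{-t}=1$ for all $t$.

* Take $X=U$. Then $\mathbb E\min(X,1)=1-1/e$ and $\mathbb E|X-\tau|=2e^{-\tau}+\tau-1$. So $\mathbb E\,g(X)\ge1$ is (6), which for $\tau=\ln2$ is (A).
* For $s\in[0,1]$, take $\tau=1-s$. Let $X=\tau+U$ with probability $s$, and $X=\tau$ otherwise. Buying at $t<\tau$ costs $1+t$, and buying at $t\ge\tau$ costs $\tau+s=1$ in expectation. Also $\mathbb E\min(X,1)=1-se^{-s}$ and $\mathbb E|X-\tau|=s$. So $\mathbb E\,g(X)\ge1$ is (B) at $s$.

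This proves Theorem 1. ∎

When $\mu=\mu^*(\rho)$, equality holds either in (A) or in (B) at $s=T$. For the corresponding $\tau$ and $X$, every algorithm has $\mathbb E\,C(X)\ge1=\mathbb E\,g(X)$. Hence $C(x)\ge g(x)$ for some $x$, which is the form of the lower bound stated in [1, Theorem 2].

The first distribution is the classical hard instance. The second also appears in [6], for a different variant of ski rental.

## 3. Dynamic power management

### Proof of Theorem 2

We use two ideas of Lotker et al. [3]: splitting into ski rental instances, and concentrating probability on adjacent states. The latter is an optional final step in [1]. Performing it before sampling makes monotonicity unnecessary.

Costs and errors add over periods, so consider one period, of length $x$. Discard every state for which $(\beta_j,\alpha_j)$ is not a vertex of the lower convex hull of these points, and renumber. This preserves OPT and the first and last states. Put $a_j=\alpha_{j-1}-\alpha_j$ and $b_j=\beta_j-\beta_{j-1}$. Then $a_j/b_j$ decreases in $j$, and
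$$
\mathrm{OPT}=\min_j(\alpha_jx+\beta_j)=\alpha_kx+\sum_{j=1}^k\min(a_jx,b_j).
$$
For distribution functions $G=(G_1,\dots,G_k)$ of buying times, define
$$
\Phi(G)=\alpha_kx+\sum_{j=1}^k\Bigl(b_jG_j(x)+a_j\int_0^x(1-G_j)\Bigr).
$$
If $G_1\ge\dots\ge G_k$, then $\Phi(G)$ is the expected cost of a DPM strategy: draw $p$ uniformly from $(0,1]$, and at time $t$ be in state $\#\{j:G_j(t)\ge p\}$.

Let $F_j$ be the distribution function that the ski rental algorithm uses for rent $a_j$, price $b_j$ and prediction $\tau$. Summing the $k$ guarantees and using $\sum_ja_j\le\alpha_0$ gives $\Phi(F)\le\rho\,\mathrm{OPT}+\mu\eta$.

The $F_j$ need not be ordered, so set
$$
m(t)=\sum_jb_jF_j(t),\qquad G_j(t)=\min\left\{1,\frac{(m(t)-\beta_{j-1})^+}{b_j}\right\}.
$$
These are distribution functions with $G_1\ge\dots\ge G_k$ and $\sum_jb_jG_j=\sum_jb_jF_j$. At each time $t$, the vector $G(t)$ spends the budget $m(t)$ greedily on the largest ratios $a_j/b_j$. Hence $\sum_ja_jG_j(t)\ge\sum_ja_jF_j(t)$, and therefore $\Phi(G)\le\Phi(F)$. ∎

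### Proof of Theorem 3

The next bound has the same form as that of Blum and Burch [4]. We prove it with the standard exponential-weights potential [7] and a random spending cap.

**Lemma 5.** Given DPM algorithms $A_1,\dots,A_N$ and $\delta>0$, there is a DPM algorithm with expected cost at most
$$
(1+\delta)\Bigl(\min_i\mathbb E\,\mathrm{cost}(A_i)+\frac{\beta_k}{\delta}\ln N\Bigr).
$$

*Proof.* Subtracting $\alpha_k$ from all rates lowers all costs by the same nonnegative amount, so we may assume $\alpha_k=0$. Simulate all the $A_i$ and condition on their random choices. Put $M=\beta_k/\delta$.

At the start of a period, let $L_i$ be the cost of $A_i$ so far, and let $\Psi=\sum_ie^{-L_i/M}$. Choose $i$ with probability $e^{-L_i/M}/\Psi$, and draw an independent exponential variable $Z$ with mean $M$. Follow $A_i$ as long as its cost in this period, including its current wake-up cost, is less than $Z$. After that, stay in state $k$.

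If $A_i$ pays $y_i$ in this period, we pay at most $\min(y_i,Z)+\beta_k\mathbf 1[Z\le y_i]$. The expectation of this over $Z$ is $(1+\delta)M(1-e^{-y_i/M})$. Let $\Psi'$ be the potential after the period. Averaging over $i$ bounds our expected cost by
$$
(1+\delta)M\,(1-\Psi'/\Psi)\le(1+\delta)M\ln(\Psi/\Psi').
$$
These bounds telescope over the periods. The potential starts at $N$ and ends at no less than $e^{-\mathrm{cost}(A_i)/M}$, for each $i$. Averaging over the random choices of the $A_i$ completes the proof. ∎

Take $\delta=\varepsilon/3$ and $N=\lceil1/\delta\rceil$. For $1\le i\le N$, let $\rho_i=\min\{1+i\delta,\,e/(e-1)\}$. Apply Lemma 5 to the $(\rho_i,\mu^*(\rho_i))$-competitive algorithms given by Theorems 1 and 2.

For each $\rho$, some $\rho_i$ lies in $[\rho,(1+\delta)\rho]$. Then $\mu^*(\rho_i)\le\mu^*(\rho)$, since by Theorem 1 $\mu^*$ is the least achievable $\mu$. Theorem 3 follows because $(1+\delta)^2\le1+\varepsilon$, and both $N$ and $(1+\delta)/\delta$ are at most $4/\varepsilon$. ∎

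## 4. Two complements

We return to ski rental with $a=b=1$, and fix $\rho$, $\mu$ and $\tau$.

### A recursion for the algorithm

Define
$$
S_0=0,\qquad S_{n+1}(t)=\sup_{x\ge t}\Bigl(1-g(x)+\int_0^xS_n\Bigr)^+ .
$$
Suppose (1) has a solution, with distribution function $F$. Then $S=1-F$ is nonincreasing, takes values in $[0,1]$, and satisfies
$$
S(x)\ge1-g(x)+\int_0^xS\qquad\text{for all }x\ge0. \tag{7}
$$
By induction, $S_n\le S_{n+1}\le1-F$. So $S_\infty=\lim_nS_n$ exists, is nonincreasing and takes values in $[0,1]$. It satisfies (7) by monotone convergence. Its right-continuous version does too, because the right side of (7) is continuous. With this version, $1-S_\infty$ is the distribution function of a solution of (1).

### The exact trade-off for each prediction

Antoniadis et al. also determine the best $\mu$ for each fixed $\tau$. Our argument gives the following characterization. Put $h(y)=y+y^+$.

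**Proposition 6.** For $\tau\le1$, (1) is solvable if and only if (6) holds and (B) holds at $s=1-\tau$. For $\tau=1+d>1$, it is solvable if and only if
$$
\rho se^{-s}\le\rho-1+\mu\bigl(d+e^{-s}h(s-d)\bigr)\qquad\text{for all }s\in[0,1]. \tag{8}
$$

*Proof.* By Section 2.3, sufficiency reduces to proving (4) when $w>0$.

For $\tau\le1$, the calculation in Case 2 applies for every $q$ and uses only the two stated conditions. Section 2.4 shows that both are necessary.

Now let $\tau=1+d>1$, and put $s=w/q$ and $r=q/v$. The proof of (5) did not use $q\ge1/2$, so $0\le r\le e^{-s}$. Convexity gives $W(\tau)\ge q(s-d)$, and then (3) gives $D\ge vd+q\,h(s-d)$. Thus (4) follows from
$$
\rho sr\le\rho-1+\mu\bigl(d+r\,h(s-d)\bigr).
$$
Both sides are affine in $r$. The inequality is trivial at $r=0$, and it is (8) at $r=e^{-s}$.

For necessity, fix $s\in[0,1]$ and define $X$ by
$$
\Pr(X>t)=\begin{cases}e^{-\min(t,s)},&0\le t<\tau,\\ (s-d)^+e^{-s}e^{\tau-t},&t\ge\tau.\end{cases}
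$$
Then $\mathbb E\,c(t,X)$ equals $1+e^{-s}(t-s)^+$ for $t<\tau$, and $1+e^{-s}(d-s)^+$ for $t\ge\tau$. So (1) forces $\mathbb E\,g(X)\ge1$. Since $\mathbb E\min(X,1)=1-se^{-s}$ and $\mathbb E|X-\tau|=d+e^{-s}h(s-d)$, this is (8). ∎
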